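\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{t:main}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cA}{\mathscr A}
\newcommand{\cF}{\mathscr F}
\newcommand{\cG}{\mathscr G}
\newcommand{\cO}{\mathscr O}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dt}{\bullet}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sm}{Sm}
\DeclareMathOperator{\Sch}{Sch}
\DeclareMathOperator{\Zar}{Zar}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}

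\begin{document}

\title{Locally free $h$-sheaves and the de Rham complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We classify the $h$-sheaves of $\cO$-modules which are vector bundles
  on every smooth complex variety. They correspond to graded modules
  over the algebra of absolute differential forms of $\C$, and the
  simple ones are the sheaves $\Omega^q$. This gives necessary and
  sufficient conditions for Du Bois' descent theorem to hold for a sheaf
  of this kind. We also show that the topology of universal
  cohomological descent equals the $h$-topology. These results answer
  two questions of Lee.
\end{abstract}

\maketitle

\section{INTRODUCTION}

Let $X$ be a complex variety and $e:X_\dt\to X$ a smooth proper
hypercover. Du Bois \cite{DB} proved that $Re_*\Omega^q_{X_\dt}$ does not
depend on the hypercover. Lee \cite{Lee} identified this complex as a
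derived direct image from the site $\Sm_h$ of smooth schemes with
Voevodsky's $h$-topology \cite{V}, and Huber and J\"order \cite{HJ}
developed the theory further. The essential point is that
\begin{equation}\label{e:known}
  H^i_{\Zar}(X,\Omega^q)\simeq H^i_h(X,\Omega^q)
  \qquad\text{for $X$ smooth.}
\end{equation}

Lee asks for the weakest hypotheses on a sheaf under which this theory
goes through, and proposes locally free $\cO$-modules with transfers
\cite[\S4.5, Question 3]{Lee}. We determine all such sheaves. Transfers
need not be assumed, and descent along the double covers
\[ \kappa:\A^n\to\A^n,\qquad
   (x_1,x_2,\dots,x_n)\mapsto(x_1^2,x_2,\dots,x_n) \]
already forces a sheaf to be made of differential forms.

Put $\Lambda=\Omega^\dt_{\C/\Q}$. To a graded $\Lambda$-module
$V=\bigoplus_{q\ge0}V_q$, with finite-dimensional pieces and with
$\Lambda^1$ lowering degrees by one, we attach a sheaf $\Omega(V)$. It is
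filtered with graded pieces $V_q\otimes\Omega^q$.

\begin{mainthm}
  Let $\cF$ be an \'etale sheaf of $\cO$-modules on $\Sm$ which is
  locally free of finite rank on each small Zariski site. The following
  are equivalent.
  \begin{enumerate}
  \item $\cF$ is an $h$-sheaf.
  \item $\cF$ admits transfers.
  \item For all $n\ge1$, every section on $\A^n$ invariant under
    $x_1\mapsto-x_1$ is a pullback by $\kappa$.
  \item $\cF_X\simeq Re_*\cF_{X_\dt}$ for every smooth proper hypercover
    of a smooth $X$.
  \item $H^i_{\Zar}(X,\cF)\simeq H^i_h(X,\cF)$ for all $i$ and all smooth
    $X$.
  \item For all $n\ge2$, the map $H^1(B,\cF)\to H^1(E,\cF)$ is injective,
    where $B$ is the blowup of $\A^n$ along $x_1=x_2=0$ and $E$ is the
    exceptional divisor.
  \item $H^0_h(X,\cF)$ is finite-dimensional for all smooth projective
    $X$.
  \item $\cF\simeq\Omega(V)$ for some $V$.
  \end{enumerate}
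  The functor $V\mapsto\Omega(V)$ is an equivalence onto the category of
  these sheaves.
\end{mainthm}

Here $H^i_h$ is the cohomology of the associated $h$-sheaf. By (7), if
$\cF$ is not of the form $\Omega(V)$, then passing to its
$h$-sheafification does not give a coherent theory either.

The closest earlier work is that of Rovinsky \cite{Ro}. Over
$\overline\Q$ he describes the coherent sheaves for the smooth topology:
they are generated by tensor powers of the ideal of the diagonal, and the
simple ones are Schur functors of $\Omega^1$. Proposition \ref{p:schur},
which we need only for conditions (6) and (7), is a version of this over
$\C$ for sheaves functorial in all morphisms. Its differential-geometric
ancestors are \cite{PT,ET}. That traces force the Leibniz rule is familiar
from computations of tensor products of additive groups, as in
\cite{RSY}. We use \eqref{e:known} as an input.

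Section two shows that our sheaves are generated by multilinear
operators. Section three is independent of the rest. It proves that every
covering of universal cohomological descent is an $h$-covering, which
settles \cite[\S4.5, Question 4]{Lee}. Section four proves the main
theorem.

These results fall short of what we regard as the main open problem in
the subject, the coherence of the Du Bois complex in positive
characteristic. We were not able to prove it, and state it as a question
at the end.

\section{NATURAL BUNDLES}

\subsection{Definitions}

Schemes are separated and of finite type over $\C$. They form the category
$\Sch$, and the smooth ones form $\Sm$. For a presheaf $\cF$ on $\Sm$,
write $\cF_X$ for its restriction to the small Zariski site of $X$.
Cohomology without a subscript is Zariski cohomology.

\begin{defn}
  A \emph{natural bundle} is a presheaf of $\cO$-modules $\cF$ on $\Sm$
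  such that each $\cF_X$ is a coherent sheaf, and $f^*\cF_X\to\cF_U$ is an
  isomorphism for every \'etale map $f:U\to X$.
\end{defn}

The sheaf $\cF_{\A^n}$ is isomorphic to its translates, so it is locally
free. Using \'etale coordinates, every $\cF_X$ is locally free. Natural
bundles form an abelian category, with kernels and cokernels taken on each
Zariski site. For affine $X$ the functor $\cF\mapsto\cF(X)$ is exact.

\begin{lem}\label{l:etale}
  An \'etale sheaf of $\cO$-modules $\cF$ on $\Sm$, with every $\cF_X$
  locally free of finite rank, is a natural bundle.
\end{lem}

\begin{proof}
  Let $f:U\to X$ be an \'etale map of connected schemes. If $f$ is finite
  Galois, then $f^*\cF_X\to\cF_U$ is an isomorphism by the sheaf condition
  and Galois descent. Passing to a Galois closure gives the same for
  finite $f$. In general the map is therefore generically an isomorphism,
  and it suffices to check it at a point $u\in U$ of codimension one.

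  Put $x=f(u)$. After passing to \'etale neighborhoods of $x$ and $u$ with
  the same residue fields, $f$ becomes finite. So we may assume
  $k(u)=k(x)$. Shrinking, $f$ is an isomorphism over the closure $D$ of
  $x$, and the sheaf condition gives
  \[ \cF(X)=\cF(U)\times_{\cF(U-D)}\cF(X-D). \]
  Let $R\subset R'$ be the local rings at $x$ and $u$, with fraction
  fields $K\subset K'$, and let $M,M'$ be the stalks of $\cF_X,\cF_U$. In
  the limit we get $M=M'\cap(M\otimes K)$. Since $K'/R'=K/R$, this forces
  $M'=M\otimes R'$.
\end{proof}

\subsection{Multilinear operators}

Fix a natural bundle $\cF$. For $s\in\cF(\A^n)$ and functions
$f_1,\dots,f_n$ on $X$, write $s(f_1,\dots,f_n)\in\cF(X)$ for the pullback
of $s$ by the map $X\to\A^n$ they define.

\begin{lem}\label{l:poly}
  Let $s\in\cF(\A^n)$. As $a$ runs over the linear maps $\A^m\to\A^n$ with
  rational entries, $a^*s$ is a polynomial in these entries, with
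  coefficients in $\cF(\A^m)$.
\end{lem}

\begin{proof}
  Put $r=m+n$ and factor $a$ as
  \[ x\mapsto(x,0),\qquad (x,y)\mapsto(x,y+ax),\qquad (x,y)\mapsto y. \]
  Only the middle map depends on $a$, and it is a product of elementary
  matrices whose parameters are the entries of $a$. If $H$ is the
  hyperplane at infinity, then $\cF(\A^r)$ is the union of the
  finite-dimensional spaces $H^0(\PP^r,\cF_{\PP^r}(jH))$. These are stable
  under the abstract group $\GL_r(\C)$. It is enough to show that a family
  of elementary matrices $g(c)$, $c\in\Q$, acts polynomially on each.

  The matrix $g(c)$ is conjugate to all its positive powers. So its
  eigenvalues on such a space are roots of unity, and it is conjugate to a
  power with all eigenvalues $1$. Thus it acts unipotently. A homomorphism
  from $\Q$ with unipotent values has the form $c\mapsto\exp(c\nu)$ with
  $\nu$ nilpotent.
\end{proof}

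Applying the lemma to diagonal matrices gives a decomposition
\[ \cF(\A^n)=\bigoplus_{\alpha\in\Z_{\ge0}^n}\cF(\A^n)_\alpha, \]
where $s$ has \emph{weight} $\alpha$ if
$s(c_1x_1,\dots,c_nx_n)=c^\alpha s$ for all $c\in\Q^n$. This makes
$\cF(\A^n)$ a finitely generated graded $\C[x_1,\dots,x_n]$-module, so the
weight spaces are finite-dimensional.

A section $w$ of weight one in some variable is additive in that variable.
Indeed $w(x+y,\dots)$ has total weight one in $x$ and $y$. Its two weight
components are found by setting $y=0$ and $x=0$, so they are $w(x,\dots)$
and $w(y,\dots)$. Hence sections of weight $(1,\dots,1)$ on $\A^q$ are the
same as natural $\Q$-multilinear operators $\cO^q\to\cF$.

\begin{defn}
  Such an operator is \emph{normalized} if it vanishes whenever one of its
  arguments is $1$. Let $N_q(\cF)$ be the finite-dimensional space of
  normalized operators in $q$ variables. In particular
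  $N_0(\cF)=\cF(\A^0)$.
\end{defn}

\begin{prop}\label{p:N}
  Each functor $N_q$ is exact. The values of the normalized operators
  generate $\cF$ as a sheaf of $\cO$-modules. Consequently a map of
  natural bundles is an isomorphism if it is one on every $N_q$.
\end{prop}

\begin{proof}
  Taking a weight space is exact. On multilinear operators define
  commuting idempotents by
  \[ (P_iw)(f_1,\dots,f_q)=f_i\,w(f_1,\dots,f_{i-1},1,f_{i+1},\dots,f_q). \]
  Then $N_q$ is the image of $\prod_i(1-P_i)$, so it is exact. Expanding
  $1=\prod_i(P_i+(1-P_i))$ writes any multilinear operator as a sum of
  terms, each a normalized operator in some of the arguments multiplied by
  the remaining arguments.

  Now let $s\in\cF(\A^n)$ have weight $\alpha$. Take variables $y_{ij}$
  with $1\le j\le\alpha_i$, and let $w$ be the component of weight
  $(1,\dots,1)$ of $s(\sum_jy_{1j},\dots,\sum_jy_{nj})$. Substitute
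  $y_{ij}=c_{ij}x_i$ and compare coefficients of $\prod c_{ij}$. This
  shows that $\alpha_1!\cdots\alpha_n!\,s$ is the value of $w$ at
  $y_{ij}=x_i$. So generation holds on $\A^n$, and hence on any scheme
  \'etale over $\A^n$. For the last claim, apply this to the kernel and
  cokernel.
\end{proof}

For a partition $\lambda$, let $S^\lambda\Omega$ be the corresponding Schur
functor of $\Omega^1$. It is one of the $\Omega^q$ exactly when
$\lambda_1\le1$.

\begin{lem}\label{l:simple}
  The space $N_q(S^\lambda\Omega)$ is zero for $q\ne|\lambda|$, and is an
  irreducible representation of the symmetric group for $q=|\lambda|$.
  Hence $S^\lambda\Omega$ is simple. The space $N_q(\Omega^q)$ is spanned
  by $dx_1\wedge\dots\wedge dx_q$.
\end{lem}

\begin{proof}
  The sections of $(\Omega^1)^{\otimes j}$ of weight $(1,\dots,1)$ on
  $\A^q$ have a basis of monomials in which each index $i$ occurs once,
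  either as $x_i$ or as $dx_i$. The projector $\prod(1-P_i)$ kills those
  containing some $x_i$ and fixes the others. So $N_q$ is zero for
  $q\ne j$ and is the regular representation for $q=j$. Now apply a Young
  symmetrizer. Simplicity follows from Proposition \ref{p:N}.
\end{proof}

\subsection{Composition factors}

Write $\cA^q$ for the sheaf $X\mapsto\Gamma(X,\Omega^q_{X/\Q})$ of absolute
forms. There is an exact sequence
\begin{equation}\label{e:abs}
  0\to\Lambda^1\otimes_\C\cO\to\cA^1\to\Omega^1\to0.
\end{equation}

\begin{prop}[cf. \cite{Ro}]\label{p:schur}
  Every natural bundle is the union of its subobjects of finite length,
  and its composition factors have the form $S^\lambda\Omega$.
\end{prop}

\begin{proof}
  We first show that a multilinear operator $w:\cO^q\to\cF$ is a
  differential operator. Let $G\subset\cF(\A^1\times\A^q)$ consist of the
  sections $u(t,x)$ of weight $(1,\dots,1)$ in $x$. It is a finite free
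  $\C[t]$-module, graded by the weight in $t$. Define a $\C[t]$-linear
  endomorphism of degree one by
  \[ (\nu u)(t,x)=u(t,tx_1,x_2,\dots,x_q)-t\,u(t,x). \]
  Because $u$ is additive in $x_1$, the operator $\nu$ commutes with
  pullback by $t\mapsto t+1$. So the $i$-th coefficient of its
  characteristic polynomial is homogeneous of degree $i$ in $t$ and
  invariant under $t\mapsto t+1$. It therefore vanishes for $i>0$, and
  $\nu^r=0$ for $r$ the rank of $G$. The same holds for the other
  variables $x_i$.

  For $X$ affine with coordinate ring $A$, consider
  \[ \Phi:A^{\otimes_\Q(q+1)}\to\cF(X),\qquad
     f_0\otimes\dots\otimes f_q\mapsto f_0\,w(f_1,\dots,f_q). \]
  Let $I$ be the kernel of multiplication to $A$. It is generated by the
  elements $\delta_i(f)$, where $\delta_i(f)$ is $f$ in the $i$-th place
  minus $f$ in the $0$-th place. The equation $\nu^rw=0$ says that $\Phi$
  kills all multiples of $\delta_i(f)^r$. By polarization it kills all
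  multiples of $\delta_i(g_1)\cdots\delta_i(g_r)$. So it kills a power of
  $I$ which is independent of $X$.

  Now $I^j/I^{j+1}$ is a quotient of $((\cA^1)^{\oplus q})^{\otimes j}$,
  and $\cA^1$ commutes with \'etale pullback. By \eqref{e:abs}, the image
  of $\Phi$ has a finite filtration by natural bundles, whose graded
  pieces are quotients of direct sums of tensor powers of $\Omega^1$ of
  bounded degree. By Lemma \ref{l:simple} these pieces are direct sums of
  sheaves $S^\lambda\Omega$. The sums are finite since each $N_j$ is
  finite-dimensional. As $w$ varies, the images of the maps $\Phi$
  generate $\cF$.
\end{proof}

\section{COVERINGS OF COHOMOLOGICAL DESCENT}

Recall that $f:Y\to X$ in $\Sch$ is an \emph{$h$-covering} if every base
change is a topological quotient map for the Zariski topology. It is
enough to consider base changes in $\Sch$. Following Deligne
\cite[5.3]{De}, $f$ is a \emph{$ucd$-covering} if, after every base change,
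its \v Cech nerve is of cohomological descent for the analytic topology.
Lee shows that $h$-coverings are $ucd$-coverings \cite[\S3.3]{Lee}. For the
converse we test on curves, as in the valuative criterion for submersions
(see \cite{V,Ry}).

\begin{thm}\label{t:ucd}
  Every $ucd$-covering is an $h$-covering. Hence the $ucd$- and
  $h$-topologies agree, both on $\Sch$ and on $\Sm$.
\end{thm}

\begin{proof}
  Let $f:Y\to X$ be a $ucd$-covering. We use only that locally constant
  $\Q$-valued functions descend uniquely along every base change of $f$.
  This hypothesis is stable under base change, so it suffices to show that
  $f$ is a quotient map.

  Base change to closed points shows that $f$ is surjective on closed
  points, hence surjective. Let $T\subset X$ have closed preimage. Then
  $T$ is constructible. If it is not closed, there are a smooth connected
  curve $C$, a point $c\in C$ and a map $C\to X$ under which $T$ has
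  preimage $C-\{c\}$.

  The preimage of $C-\{c\}$ in $Y_C$ is then open and closed. Its
  characteristic function is locally constant and has equal pullbacks to
  $Y_C\times_CY_C$, so it descends to $C(\C)$. By surjectivity the
  descended function is the characteristic function of $C-\{c\}$. This is
  not locally constant, a contradiction.
\end{proof}

\section{LOCALLY FREE $h$-SHEAVES}

\subsection{Sheaves of absolute forms}

\begin{defn}
  A \emph{$\Lambda$-module} will mean a right module
  $V=\bigoplus_{q\ge0}V_q$ over $\Lambda$, with each $V_q$
  finite-dimensional over $\C$ and $V_q\Lambda^1\subset V_{q-1}$. Let
  $\Omega(V)$ be the quotient of $\bigoplus_qV_q\otimes_\C\cA^q$ by the
  relations
  \[ v\eta\otimes\omega=v\otimes(\eta\wedge\omega),\qquad
     v\in V_q,\quad\eta\in\Lambda^1,\quad\omega\in\cA^{q-1}. \]
\end{defn}

A choice of \'etale coordinates on $X$ splits \eqref{e:abs}. It gives
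$\cA^\dt_X\simeq\Lambda\otimes_\C\Omega^\dt_X$, and so
$\Omega(V)_X\simeq\bigoplus_qV_q\otimes\Omega^q_X$. Thus $\Omega(V)$ is a
natural bundle and is exact in $V$. The submodules $V_{\le q}$ give it a
canonical exhaustive filtration with graded pieces $V_q\otimes\Omega^q$.

\begin{lem}\label{l:unit}
  The map $V_q\to N_q(\Omega(V))$ sending $v$ to
  $v\otimes dx_1\wedge\dots\wedge dx_q$ is an isomorphism.
\end{lem}

\begin{proof}
  Both sides are exact in $V$ and vanish on $V/V_{\le q}$. So we may
  assume $V$ is concentrated in one degree, where Lemma \ref{l:simple}
  applies.
\end{proof}

\begin{prop}\label{p:acyclic}
  For smooth $X$, the map
  $H^i_{\Zar}(X,\Omega(V))\to H^i_h(X,\Omega(V))$ is an isomorphism for
  all $i$.
\end{prop}

\begin{proof}
  For $\Omega^q$ this is \eqref{e:known}; see \cite[\S4]{Lee} and
  \cite[\S6]{HJ}. A short exact sequence of natural bundles stays exact
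  after $h$-sheafification, so the five lemma gives the result for each
  $V_{\le q}$. The sites $\Sm_h$ and $\Sch_h$ have the same sheaves, and
  $\Sch_h$ has fiber products and finite covering families. Hence
  $h$-cohomology, like Zariski cohomology, commutes with filtered colimits
  \cite[VI.5]{SGA4}.
\end{proof}

\subsection{Descent along a double cover}

\begin{prop}\label{p:leibniz}
  Suppose a natural bundle $\cF$ satisfies condition (3) of the
  introduction. Then every $w\in N_q(\cF)$ is alternating and is a
  derivation in each variable. Thus $N_q(\cF)=\Hom_\cO(\cA^q,\cF)$.
\end{prop}

\begin{proof}
  Let $z$ stand for the variables not displayed. The section $x\,w(x,z)$
  is invariant under $x\mapsto-x$, so
  \[ x\,w(x,z)=v(x^2,z) \]
  for some $v\in\cF(\A^q)$. Pullback by $\kappa$ doubles the first weight.
  We may therefore replace $v$ by its component of weight $(1,\dots,1)$,
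  and assume it is multilinear. Substituting $f+g$ for $x$ gives
  \[ f\,w(g,z)+g\,w(f,z)=2v(fg,z). \]
  Taking $g=1$ shows $w=2v$, and the equation becomes the Leibniz rule.

  If $q\ge2$, the same argument gives $w(x,x,z)=v'(x^2,z)$ with $v'$
  multilinear, so
  \[ w(f,g,z)+w(g,f,z)=2v'(fg,z). \]
  Taking $g=1$ shows $v'=0$. Since permutations preserve $N_q(\cF)$, both
  conclusions hold in all the variables.
\end{proof}

\begin{cor}\label{c:equiv}
  If $\cF$ satisfies (3), then $N(\cF)=\bigoplus_qN_q(\cF)$ is a
  $\Lambda$-module, and evaluation $\Omega(N(\cF))\to\cF$ is an
  isomorphism.
\end{cor}

\begin{proof}
  Using Proposition \ref{p:leibniz}, set
  $(w\eta)(\omega)=w(\eta\wedge\omega)$. By Lemma \ref{l:unit}, evaluation
  is an isomorphism on every $N_q$. Apply Proposition \ref{p:N}.
\end{proof}

\subsection{Main theorem}

Two computations will exclude the other Schur functors.

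\begin{lem}\label{l:bad}
  Let $\lambda$ be a partition with $a=\lambda_1\ge2$.
  \begin{enumerate}
  \item[(a)] Let $B$ be the blowup of $\A^n$ along $x_1=x_2=0$, and let
    $\theta$ be the automorphism of $B$ which doubles $x_1$ and $x_2$. For
    large $n$, $\theta$ acts nontrivially on $H^1(B,S^\lambda\Omega)$.
  \item[(b)] For an elliptic curve $T$ and large $n$, the space
    $H^0_h(T^n,S^\lambda\Omega)$ is infinite-dimensional.
  \end{enumerate}
\end{lem}

\begin{proof}
  (a) Write $B=B_2\times\A^{n-2}$, where $B_2$ is the blowup of the plane.
  For large $n$, the pullback of $\Sym^a\Omega^1_{B_2}$ is an equivariant
  direct summand of $S^\lambda\Omega_B$. So it suffices to find a nonzero
  class of weight one in $H^1(B_2,\Sym^a\Omega^1)$ for the scaling action.

  The projection $p:B_2\to\PP^1$ is affine, with
  $p_*\cO=\bigoplus_{j\ge0}\cO(j)$ and $\cO(j)$ of weight $j$. In the
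  sequence
  \[ 0\to p^*\cO(-2)\to\Omega^1_{B_2}\to p^*\cO(1)\to0 \]
  the outer terms are generated in weights $0$ and $1$. Hence the weight
  one part of $p_*\Sym^a\Omega^1$ is an extension of $\cO(3-2a)$ by
  $\cO(1-2a)$. Its Euler characteristic is $6-4a<0$, so its $H^1$ is
  nonzero.

  (b) Let $\pi:C\to T$ be a double cover branched along a reduced divisor
  $D$ of degree $2m>0$, and put $Y=C\times T^{n-1}$. For large $n$, the
  pullback of $(\Omega^1_C)^{\otimes a}$ is an equivariant direct summand
  of $S^\lambda\Omega_Y$. If $\omega$ is a nonzero regular form on $T$ and
  $g\in H^0(T,\cO(D))$, then $\pi^*(g\,\omega^{\otimes a})$ is regular
  because $a\ge2$. So the invariant sections of $S^\lambda\Omega$ on $Y$
  have dimension at least $2m$.

  By generic smoothness, $S^\lambda\Omega$ injects into its
  $h$-sheafification. An invariant section of an $h$-sheaf on $Y$ descends
  to $T^n$, since $Y\to T^n$ and $Y\amalg Y\to Y\times_{T^n}Y$ are
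  $h$-coverings. Now let $m$ grow.
\end{proof}

\begin{thm}\label{t:main}
  Let $\cF$ be an \'etale sheaf of $\cO$-modules on $\Sm$ which is locally
  free of finite rank on each small Zariski site. Conditions (1)--(8) of
  the introduction are equivalent. The functors $\Omega$ and $N$ are
  inverse equivalences between $\Lambda$-modules and the sheaves
  satisfying these conditions.
\end{thm}

\begin{proof}
  By Lemma \ref{l:etale}, $\cF$ is a natural bundle.

  $(3)\Rightarrow(8)\Rightarrow(5)\Rightarrow(1)$. These are Corollary
  \ref{c:equiv}, Proposition \ref{p:acyclic}, and the case $i=0$ of (5).

  $(1)\Rightarrow(2)$. A finite correspondence between smooth schemes
  induces a map of the free abelian $h$-sheaves they generate, so every
  $h$-sheaf of abelian groups has transfers \cite[\S4.2]{SV}.

  $(2)\Rightarrow(3)$. Let $\sigma$ be the involution $x_1\mapsto-x_1$ and
  $\kappa^t$ the transpose of $\kappa$. As correspondences,
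  $\kappa^t\circ\kappa=1+\sigma$. So an invariant section $s$ is the
  pullback by $\kappa$ of $\frac12(\kappa^t)^*s$.

  $(5)\Rightarrow(4)$. A smooth proper hypercover is an $h$-hypercover.
  Apply (5) to an open set $U\subset X$ and to each $e^{-1}(U)_j$. The
  spectral sequence of the hypercover shows that $R\Gamma(U,\cF)$ and
  $R\Gamma(e^{-1}(U)_\dt,\cF)$ both compute the $h$-cohomology of $U$.

  $(4)\Rightarrow(3)$. Take $X_0\to X$ to be $\kappa$. Let
  $X_1=X_0\amalg X_0$ cover $X_0\times_XX_0$ by the graphs of $1$ and
  $\sigma$. By resolution of singularities this extends to a smooth proper
  hypercover \cite[6.2]{De}. Its $H^0$ is the space of invariant sections.

  So (1)--(5) and (8) are equivalent. Lemma \ref{l:unit} and Corollary
  \ref{c:equiv} now give the equivalence of categories.

  $(5)\Rightarrow(6),(7)$. For (6), use the long exact sequence of a
  blowup in $h$-cohomology and the vanishing of $H^1(\A^n,\cF)$. For (7),
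  use the finiteness of coherent cohomology.

  $(6)\Rightarrow(3)$ and $(7)\Rightarrow(3)$. Condition (3) holds for
  $\Omega^q$, and it is preserved by extensions and filtered unions of
  natural bundles. Suppose it fails for $\cF$. By Proposition
  \ref{p:schur} there are subobjects $\cF_0\subset\cF_1\subset\cF$ such
  that $\cF_0$ satisfies (3) and $\cF_1/\cF_0=S^\lambda\Omega$ with
  $\lambda_1\ge2$.

  Take $B$ and $\theta$ as in Lemma \ref{l:bad}(a). For every natural
  bundle $\cG$ we have $H^0(B,\cG)=\cG(\A^n)$ by Hartogs' theorem. Also
  $H^2(B,\cG)=0$, since $B$ is a union of two affine open sets. Hence
  $\cG\mapsto H^1(B,\cG)$ is exact, and $\theta$ acts nontrivially on
  $H^1(B,\cF)$. But $\theta$ is the identity on $E$, so (6) fails.

  Take $X=T^n$ as in Lemma \ref{l:bad}(b). In the exact sequence
  \[ H^0_h(X,\cF_1)\to H^0_h(X,S^\lambda\Omega)\to H^1_h(X,\cF_0) \]
  the middle term is infinite-dimensional. The last is finite-dimensional,
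  by (5) for $\cF_0$. So $H^0_h(X,\cF_1)\subset H^0_h(X,\cF)$ is
  infinite-dimensional, and (7) fails.
\end{proof}

\begin{cor}
  The simple locally free $h$-sheaves of finite rank are the $\Omega^q$.
  In the category of natural bundles, $\Ext^1(\Omega^q,\Omega^p)$ is
  $\Der_\Q(\C)$ if $p=q-1$, and is zero otherwise.
\end{cor}

\begin{proof}
  The simple $\Lambda$-modules are the lines placed in a single degree.
  Condition (3) is preserved by extensions, so we may compute $\Ext^1$
  with $\Lambda$-modules. An extension of the line in degree $q$ by the
  line in degree $p$ splits unless $p=q-1$. In that case it is given by a
  linear form on $\Lambda^1$, that is, by a derivation of $\C$.
\end{proof}

For $X\in\Sch$, let $\gamma_*$ be the direct image from $h$-sheaves over
$X$ to the small Zariski site. Write
$\underline\Omega^q_X=R\gamma_*\Omega^q$ for the $q$-th Du Bois complex.

\begin{cor}
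  Let $\cF$ be an $h$-sheaf of $\cO$-modules which is locally free of
  finite rank on smooth schemes, and let $X\in\Sch$. For every smooth
  proper hypercover $e:X_\dt\to X$ we have
  $Re_*\cF_{X_\dt}\simeq R\gamma_*\cF$. This complex is bounded with
  coherent cohomology. It has a canonical finite filtration with graded
  pieces $N_q(\cF)\otimes\underline\Omega^q_X$, for $0\le q\le\dim X$.
\end{cor}

\begin{proof}
  The first claim follows from (5) and the spectral sequence of the
  hypercover. For the rest, apply $R\gamma_*$ to the filtration of
  $\Omega(N(\cF))$. The complexes $\underline\Omega^q_X$ are bounded with
  coherent cohomology, and vanish for $q>\dim X$ \cite{DB,HJ}.
\end{proof}

\subsection{Questions}

\begin{enumerate}
\item Let $X$ be a variety over a perfect field of characteristic $p$.
  There the $h$-topology must be replaced by the $cdh$-topology
  \cite{HKK}. Does the derived direct image of $\Omega^q$ from the
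  $cdh$-site of $X$ have coherent cohomology?
\item In characteristic $p$, Frobenius pushforwards give further natural
  bundles with descent for blowups along smooth centers. What replaces
  $\Lambda$ in their classification?
\item What becomes of Theorem \ref{t:main} for sheaves defined only on
  smooth schemes over a fixed singular $X$? Do the de Rham complexes of
  intersection cohomology sheaves arise in this way?
\end{enumerate}

\end{document}
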